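\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof of the existence and large time behaviour of fast diffusion solutions with finitely many blow-up points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$ and $0<m<\frac{n-2}{n}$. Hui and Kim proved that $u_t=\Delta u^m$, in a bounded domain or in $\R^n$, has a global positive solution that stays singular at given points $a_1,\dots,a_{i_0}$. Their initial value dominates $\lambda_i|x-a_i|^{-\gamma_i}$ near $a_i$, with $\gamma_i>\frac{2}{1-m}$, and is locally in $L^p$ elsewhere, with $p>\frac{n(1-m)}{2}$. They also obtained the blow-up rate and the limit as $t\to\infty$. We give a short proof of all these theorems from the inequalities of Kato and Sobolev and the classical theory of non-degenerate equations. The upper bounds come from one differential inequality, without iteration, and the lower bounds from two separable subsolutions. The proof also covers the sharp exponent $p=\frac{n(1-m)}{2}$.

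\medskip
\noindent\textbf{Keywords.} fast diffusion equation, standing singularities, smoothing effect, large time behaviour
\end{abstract}

\section{Introduction}

This paper concerns positive solutions of the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m,\qquad n\ge3,\quad 0<m<\frac{n-2}{n},
\end{equation}
that are infinite at finitely many points for all time. This range of $m$ contains the exponent $\frac{n-2}{n+2}$ of the Yamabe flow. For $\frac{n-2}{n}<m<1$, locally integrable data become locally bounded at once \cite{HP}. In the range \eqref{fde} this fails, and smoothing is governed by the exponent
\[
p_c=\frac{n(1-m)}{2}>1;
\]
see \cite{V}, \cite{BV}.

Let $\Omega$ be a smooth bounded domain in $\R^n$, or $\R^n$ itself. Let $\cA=\{a_1,\dots,a_{i_0}\}\subset\Omega$ and $\hO=\Omega\setminus\cA$. Let $\delta_1>0$ be such that the closed balls $\ov{B_{\delta_1}(a_i)}$ are disjoint and lie in $\Omega$. We assume throughout that
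\begin{gather}
0\le u_0\in L^p_{loc}(\ov\Omega\setminus\cA)\quad\text{for some }p\ge p_c,\label{Lp}\\
u_0(x)\ge\lambda_i|x-a_i|^{-\gamma_i}\quad\forall\, 0<|x-a_i|<\delta_1,\ i=1,\dots,i_0,\label{low}
\end{gather}
where $\lambda_i>0$ and $\gamma_i>\frac{2}{1-m}$. The problem to be solved is
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u^m&\text{in }\hO\times(0,\infty),\\
u=f&\text{on }\partial\Omega\times(0,\infty)\quad(\text{omitted if }\Omega=\R^n),\\
u(x,t)\to\infty&\text{as }x\to a_i,\ \forall\,t>0,\ i=1,\dots,i_0,\\
u(\cdot,0)=u_0&\text{in }\hO.
\end{cases}
\end{equation}

J.L.~V\'azquez and M.~Winkler \cite{VW} treated one singular point in a bounded domain, for data lying between two powers of $|x-a_1|$. K.M.~Hui and S.~Kim \cite{HK} solved \eqref{P} for $p>p_c$ and found the large time behaviour. Later Hui \cite{H} proved uniqueness theorems. S.Y.~Hsu \cite{Hs2}, building on \cite{HK}, constructed maximal solutions and weakened the positivity assumptions in the convergence theorem for bounded domains. M.~Fila, P.~Mackov\'a, J.~Takahashi and E.~Yanagida \cite{FMTY} used matched barriers to construct anisotropic singularities in $\R^n$, for continuous positive data with a prescribed expansion at the singular point.

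We will prove the following four theorems. For $p>p_c$ the first two are the main existence results, Theorems 1.1 and 1.2, of \cite{HK}.

\begin{thm}\label{T1}
Let $\Omega$ be bounded, let $0\le f\in L^\infty(\partial\Omega\times(0,\infty))$, and assume \eqref{Lp} and \eqref{low}. Then \eqref{P} has a solution $u$ with the following properties. For all $T>0$ and $\delta_2\in(0,\delta_1)$ there is $C_1>0$ such that
\begin{equation}\label{rate}
u(x,t)\ge C_1|x-a_i|^{-\gamma_i}\quad\forall\,0<|x-a_i|<\delta_2,\ 0<t<T,\ i=1,\dots,i_0.
\end{equation}
If $f$ is non-increasing in $t$ on $\partial\Omega\times(T_0,\infty)$ for some $T_0\ge0$, then
\begin{equation}\label{AB}
u_t\le\frac{u}{(1-m)(t-T_0)}\quad\text{in }\hO\times(T_0,\infty).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $\Omega=\R^n$, and assume \eqref{Lp} and \eqref{low}. Then \eqref{P} has a solution that satisfies \eqref{rate}, and \eqref{AB} with $T_0=0$.
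\end{thm}

\begin{thm}\label{T3}
Let $u$ be the solution constructed in Theorem \ref{T1} or \ref{T2}. Suppose that $u_0\ge\mu_0$ for a constant $\mu_0>0$, and that near each $a_i$
\begin{equation}\label{up}
u_0(x)\le\lambda_i'|x-a_i|^{-\gamma_i'}\quad\text{with }\lambda_i'>0,\quad\gamma_i\le\gamma_i'<\frac{n-2}{m}.
\end{equation}
Assume one of the following.
\begin{itemize}
\item[(a)] $\Omega$ is bounded, $f\ge\mu_0$, and $f(\cdot,t)\to g\in C(\partial\Omega)$ uniformly as $t\to\infty$. In this case let $\phi$ be the harmonic function in $\Omega$ with boundary value $g^m$.
\item[(b)] $\Omega=\R^n$, and for some $R>0$ we have $u_0\in L^\infty(\R^n\setminus B_R)$ and $(u_0-\mu_0-\eps)_+\in L^1(\R^n\setminus B_R)$ for every $\eps>0$. In this case let $\phi=\mu_0^m$.
\end{itemize}
Then $u(\cdot,t)\to\phi^{1/m}$ in $C^2(K)$ as $t\to\infty$, for every compact $K\subset\hO$. If in case (a) we also have $f\in C^3(\partial\Omega\times(T_1,\infty))$ for some $T_1>0$, this holds for every compact $K\subset\ov\Omega\setminus\cA$.
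\end{thm}

\begin{thm}\label{T4}
Assume \eqref{Lp} and \eqref{low} with $\gamma_1>\frac{n-2}{m}$. Then every solution of \eqref{P} tends to infinity as $t\to\infty$, uniformly on compact subsets of $\hO$.
\end{thm}

Since $n<\frac{n-2}{m}$, Theorem \ref{T3} contains Theorems 1.3--1.7 of \cite{HK}; see also Remark \ref{same}. Membership in $C^3$ is understood to include a finite norm. Some such control is necessary for convergence up to the boundary, because $f_t=\Delta u^m$ there. Theorem \ref{T4} contains Theorems 1.8 and 1.9 of \cite{HK} and needs no positive lower bound on the data.

The existence proof in \cite{HK} takes two successive limits and controls the life span of the intermediate solutions by a mass estimate with a singular weight. It also relies on the following:
\begin{itemize}
\item the continuity theorem of \cite{S} and a positivity lemma for weak solutions;
\item local $L^p$--$L^\infty$ estimates as in \cite{Hs1}, \cite{BV};
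\item a theorem on non-tangential limits at $t=0$, modelled on \cite{DFK};
\item two lemmas of \cite{VW}, one for each side of $\gamma_i=\frac{n-2}{m}$.
\end{itemize}
We use none of these. We bound a single sequence of smooth solutions from above (Lemma \ref{smooth}) and away from zero (Lemmas \ref{stay} and \ref{spread}) before passing to the limit, so only uniformly parabolic equations occur. The same three lemmas give the blow-up rate and the bounds needed for large time.

Several ingredients have a history. Lemma \ref{smooth} adapts the Sobolev inequality proof of finite time extinction by B\'enilan and Crandall \cite{BC}. The point added here is to apply it to the excess of $u$ over a strict supersolution. Replacing De Giorgi's iteration by a differential inequality is a known device for elliptic equations; see for instance \cite{T}. Separable barriers are classical, and a subharmonic power attached at a shrinking radius, as in our proof of Theorem \ref{T4}, also appears in \cite{FMTY}. Superharmonic powers serve as upper barriers in \cite{HK}. Our treatment of the initial value follows \cite{HP}, and \eqref{AB} is proved by the usual Aronson--B\'enilan argument.

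Section 2 contains the a priori estimates and the proofs of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section 3.

We end this section with definitions and the classical facts that we need. As in \cite{HK}, a solution of \eqref{P} is a positive classical solution of \eqref{fde} in $\hO\times(0,\infty)$ that blows up at each $a_i$ and satisfies $u(\cdot,t)\to u_0$ in $L^1_{loc}(\hO)$ as $t\to0$. If $\Omega$ is bounded, we also require
\begin{equation}\label{weak}
\int_{t_1}^{t_2}\!\!\int_{\hO}(u\eta_t+u^m\Delta\eta)\,dx\,dt
=\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}f^m\frac{\partial\eta}{\partial\nu}\,d\sigma\,dt+\int_{\hO}u\eta\,dx\Big|_{t_1}^{t_2}
\end{equation}
for all $0<t_1<t_2$ and all $\eta\in C_c^2((\ov\Omega\setminus\cA)\times(0,\infty))$ that vanish on $\partial\Omega\times(0,\infty)$. From the theory of uniformly parabolic equations \cite[Chapters III--V]{LSU} we use the maximum principle and two further facts.
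\begin{itemize}
\item[(F1)] Let $D$ be a smooth bounded domain. Let the initial and lateral data be smooth, lie between two positive constants, and equal one constant near $\partial D\times\{0\}$. Then the Dirichlet problem for \eqref{fde} has a solution in $C^\infty(\ov D\times[0,\infty))$ lying between the same two constants.
\item[(F2)] A classical solution with $0<c\le u\le C$ in a cylinder is smooth. Its derivatives on interior subcylinders are bounded in terms of $n,m,c,C$ and the geometry. A $C^{2+\alpha,1+\alpha/2}$ bound holds locally up to a smooth part of the lateral boundary on which the data are bounded in $C^3$.
\end{itemize}
We write $\cL V=V_t-\Delta V^m$ and $a_+=\max(a,0)$. For an open set $U$, we say that $V\le W$ \emph{near $\partial U$} if, on each compact time interval, the inequality holds outside a compact subset of $U$.

\section{A priori estimates and existence of solutions}

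Let $V,W$ be smooth and positive. Kato's inequality \cite{K}, $\Delta v_+\ge\chi_{\{v>0\}}\Delta v$, applied to $v=V^m-W^m$ gives
\begin{equation}\label{kato}
\partial_t(V-W)_+\le\Delta(V^m-W^m)_++\chi_{\{V>W\}}(\cL V-\cL W)
\end{equation}
in the sense of distributions. Integrating, we obtain our comparison principle.

\begin{lemm}\label{comp}
Let $V,W$ be smooth and positive on $U\times[t_1,t_2]$, with $V\le W$ near $\partial U$. Then
\[
\int_U(V-W)_+\,dx\Big|_{t_1}^{t_2}\le\iint_{\{V>W\}}(\cL V-\cL W)\,dx\,dt.
\]
\end{lemm}

The next lemma says that a small excess over a strict supersolution disappears in a short time.

\begin{lemm}\label{smooth}
For every $\tau>0$ there is $\eps_0=\eps_0(n,m,\tau)>0$ with the following property. Let $0<\psi\in C^\infty(U)$ satisfy $\Delta\psi^m\le\psi/2$. Let $u$ be a smooth positive solution of \eqref{fde} on $U\times[0,\infty)$ with $u\le e^t\psi$ near $\partial U$. If $\|(u(\cdot,0)-\psi)_+\|_{L^{p_c}(U)}\le\eps_0$, then $u\le e^t\psi$ in $U\times[\tau,\infty)$.
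\end{lemm}

\begin{proof}
In this proof $c,C>0$ depend only on $n$ and $m$. Put $\Psi=e^t\psi$, so that $\cL\Psi\ge\Psi/2$. Put $w=(u^m-\Psi^m)_+$ and $q=(p_c-1)/m>0$. The definition of $p_c$ gives $\frac{n}{n-2}(q+1)=q+\frac1m$. Let
\[
E(t)=\int_U\int_0^{(u-\Psi)_+}\big((\Psi+s)^m-\Psi^m\big)^q\,ds\,dx,\qquad
Y=\int_Uw^{q+\frac1m}\,dx,\qquad Z=\int_U\Psi w^q\,dx.
\]
By concavity, the integrand in $E$ is at most $s^{mq}=s^{p_c-1}$ and is decreasing in $\Psi$. Hence $E(0)\le\eps_0^{p_c}$ and, since $\Psi_t>0$,
\[
E'\le\int_Uw^q(u-\Psi)_t\,dx\le\int_Uw^q\Delta(u^m-\Psi^m)\,dx-\frac Z2
=-\frac{4q}{(q+1)^2}\int_U\big|\nabla w^{\frac{q+1}{2}}\big|^2dx-\frac Z2.
\]
Here $w(\cdot,t)$ is Lipschitz with compact support. If $q<1$, we integrate by parts with $(w+\sigma)^q-\sigma^q$ in place of $w^q$ and let $\sigma\downarrow0$. The Sobolev inequality now gives
\begin{equation}\label{diss}
E'\le-cJ,\qquad\text{where }J=Y^{\frac{n-2}{n}}+Z.
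\end{equation}

Next we bound $E$ by $J$. By the mean value theorem,
\[
(u-\Psi)_+=(\Psi^m+w)^{1/m}-\Psi\le C\big(w^{1/m}+\Psi^{1-m}w\big).
\]
Since $\Psi^{1-m}w^{q+1}=(w^{q+1/m})^m(\Psi w^q)^{1-m}$, H\"older's inequality yields
\begin{equation}\label{EJ}
E\le\int_U(u-\Psi)_+w^q\,dx\le C\big(Y+Y^mZ^{1-m}\big)\le C\big(J^{1+\frac{2}{n-2}}+J^{1+\frac{2m}{n-2}}\big).
\end{equation}
Take $\eps_0\le1$, so that $E\le1$ for all $t$, and let $\theta=\frac{n-2}{n-2+2m}<1$. Then $E^\theta\le CJ$. Indeed, this is trivial if $J\ge1$ and follows from \eqref{EJ} if $J\le1$. By \eqref{diss}, $E'\le-cE^\theta$. Therefore $E(t)=0$ for $t\ge C\eps_0^{p_c(1-\theta)}$, and this time is at most $\tau$ when $\eps_0$ is small.
\end{proof}

The two lower bounds follow. The first says that a height $A$ on a ball of radius $r$ survives for a time of order $r^2A^{1-m}$. The second carries a lower bound from the boundary of a region to its interior.

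\begin{lemm}\label{stay}
There is $c_0=c_0(n,m)>0$ with the following property. Let $u$ be a smooth positive solution of \eqref{fde} on $\ov{B_r(x_0)}\times(0,\infty)$. Suppose that, as $t\to0$, $u(\cdot,t)$ converges in $L^1(B_r(x_0))$ to a function that is at least $A>0$. Then
\[
u(x_0,t)\ge A/2\quad\forall\,0<t\le c_0r^2A^{1-m}.
\]
\end{lemm}

\begin{proof}
Let $\zeta=1-|x-x_0|^2/r^2$. In the ball, $r^2\Delta\zeta^2=8-(4n+8)\zeta$ is at least $-4n$, and it is negative only where $\zeta>\frac{2}{n+2}$. So $r^2\Delta\zeta^2\ge-\zeta^{2/m}/(2c_0)$ for some $c_0=c_0(n,m)>0$. Let $T=c_0r^2A^{1-m}$ and $V=A\big(1-\frac{t}{2T}\big)\zeta^{2/m}$. For $0\le t\le T$,
\[
V_t=-\frac{A^m\zeta^{2/m}}{2c_0r^2}\le\Delta V^m.
\]
Also $V\le A$, and $V=0$ on $\partial B_r(x_0)$. Lemma \ref{comp} with $t_1\to0$ gives $V\le u$ for $0<t\le T$.
\end{proof}

\begin{lemm}\label{spread}
Let $U$ be bounded and open. Let $h\in C(\ov U)\cap C^\infty(U)$ satisfy $0<h\le1$ and $\Delta h\ge\kappa h^{1/m}$ in $U$, where $\kappa>0$. Let $u$ be a smooth positive solution of \eqref{fde} on $\ov U\times(t_0,t_0+\tau]$, with $u\ge A>0$ on the part of the lateral boundary where $h>0$. Then
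\[
u(\cdot,t_0+\tau)\ge\min\Big\{A,\big((1-m)\kappa\tau\big)^{\frac{1}{1-m}}\Big\}\,h^{1/m}\quad\text{in }U.
\]
\end{lemm}

\begin{proof}
Let $B>0$ be smaller than the minimum. Put $s=(t-t_0)/\tau$ and $V=Bs^{\frac{1}{1-m}}h^{1/m}$. Then
\[
V_t=\frac{B}{(1-m)\tau}\,s^{\frac{m}{1-m}}h^{1/m}\le\kappa B^ms^{\frac{m}{1-m}}h^{1/m}\le\Delta V^m.
\]
Also $V<u$ on the lateral boundary, and $V\to0$ uniformly as $t\to t_0$. Lemma \ref{comp} with $t_1\to t_0$ gives $V\le u$.
\end{proof}

We now define the approximating sequence. If $\Omega$ is bounded, let $\Omega_k=\Omega$ and let $\mu\ge0$ be the smaller of the essential infima of $u_0$ and $f$. If $\Omega=\R^n$, let $\Omega_k=B_{R_k}$ with $R_k\to\infty$, let $\mu$ be the essential infimum of $u_0$, and put $f\equiv\mu$ and $T_0=0$. Extend $f$ to a neighbourhood of $\partial\Omega_k$ so that it is constant along normals. For integers $k>\mu$ set
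\begin{align*}
u_{0,k}&=\mu+\eps_k+\rho_{\eps_k}*\big[(\min(u_0,k)-\mu)\chi_{\{x\in\Omega_k:\ \operatorname{dist}(x,\partial\Omega_k)>2\eps_k\}}\big],\\
f_k&=\mu+\eps_k+\rho_{\eps_k}*\big[(f-\mu)\chi_{\{t>2\eps_k\}}\big].
\end{align*}
Here $\rho_\eps$ is a standard mollifier of radius $\eps$, in $x$ and in $(x,t)$ respectively. We take $\eps_k\in(0,1/k)$ so small that
\begin{equation}\label{approx}
\|u_{0,k}-\min(u_0,k)\|_{L^1(\Omega_k)}+\|u_{0,k}-\min(u_0,k)\|_{L^{p_c}(\Omega_k)}\le1/k.
\end{equation}
Then $f_k\le\|f\|_\infty+1$, and $f_k\to f$ a.e.\ on $\partial\Omega\times(0,\infty)$. By (F1) there is a bounded solution $u_k\in C^\infty(\ov{\Omega_k}\times[0,\infty))$ of \eqref{fde} with data $u_{0,k}$ and $f_k$, and $u_k\ge\mu+\eps_k$.

For $0<r<\delta_1/2$ put
\[
A_i(r)=\tfrac12\lambda_i(2r)^{-\gamma_i},\qquad \tau_i(r)=c_0(r/2)^2\big(2A_i(r)\big)^{1-m}.
\]
Thus $\tau_i(r)$ is a constant multiple of $r^{2-(1-m)\gamma_i}$. The hypothesis $\gamma_i>\frac{2}{1-m}$ says exactly that $\tau_i(r)\uparrow\infty$ as $r\downarrow0$.

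\begin{lemm}\label{lower}
Let $0<r<\delta_1/2$ and let $K\subset\hO\setminus\ov{B_r(a_1)}$ be compact. Let $v$ be either a positive classical solution of \eqref{fde} in $\hO\times(0,\infty)$ with initial value $u_0$, or $u_k$ with $k$ large in terms of $r$ and $K$. Then
\begin{equation}\label{sphere}
v\ge A_i(r)\quad\text{on }\partial B_r(a_i)\times(0,\tau_i(r)],\quad i=1,\dots,i_0,
\end{equation}
and, with $c>0$ independent of $v$ and $t$,
\begin{equation}\label{everywhere}
\min_Kv(\cdot,t)\ge c\,\min\Big\{t^{\frac{1}{1-m}},\ \min_{\partial B_r(a_1)\times[t/2,t]}v\Big\}\quad\forall\,t>0.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{low}, $u_0\ge2A_i(r)$ a.e.\ in $B_{2r}(a_i)$. Hence $u_{0,k}\ge2A_i(r)$ in $B_{3r/2}(a_i)$ for large $k$. Lemma \ref{stay} on the balls $B_{r/2}(x_0)$ with $|x_0-a_i|=r$ gives \eqref{sphere}.

Choose a smooth bounded connected open set $D\supset K\cup\ov{B_r(a_1)}$ with $\ov D\subset\hO\cup\{a_1\}$, and let $U=D\setminus\ov{B_r(a_1)}$. Let $h$ solve $\Delta h=h$ in $U$, with $h=1$ on $\partial B_r(a_1)$ and $h=0$ on $\partial D$. Since $U$ is connected, the strong maximum principle gives $0<h\le1$ in $U$. So $\Delta h\ge h^{1/m}$, and Lemma \ref{spread} with $t_0=\tau=t/2$ gives \eqref{everywhere}.
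\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T1} and \ref{T2}}]
\textbf{Step 1: upper bound.} Let $K\subset\ov\Omega\setminus\cA$ be compact and let $\tau>0$. Choose $\zeta\in C_c^\infty(\R^n\setminus\cA)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. On $U=\Omega_k\cap\{\zeta>0\}$ let $\psi=M\zeta^{-2/(1-m)}$. With $\beta=\frac{2m}{1-m}$,
\[
\Delta\psi^m=M^{m-1}\big(\beta(\beta+1)|\nabla\zeta|^2-\beta\zeta\Delta\zeta\big)\psi\le\psi/2
\]
when $M$ is large. If $M>\|f\|_\infty+1$, then $u_k\le e^t\psi$ near $\partial U$, because $u_k$ is bounded, $\psi\to\infty$ as $\zeta\to0$, and $f_k<M$. By \eqref{approx},
\[
\|(u_{0,k}-\psi)_+\|_{L^{p_c}(U)}\le\|(u_0-M)_+\|_{L^{p_c}(\Omega\cap\operatorname{supp}\zeta)}+1/k.
\]
By \eqref{Lp} we can fix $M$ so that this is at most $\eps_0$ for all large $k$. Lemma \ref{smooth}, and Lemma \ref{comp} with $W=e^t\psi$, then give
\begin{equation}\label{upper}
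u_k\le Me^t\quad\text{on }K\times[\tau,\infty),\qquad\sup_{0\le t\le1}\int_Ku_k(x,t)\,dx\le C,
\end{equation}
for all large $k$, with $C$ independent of $k$.

\smallskip
\textbf{Step 2: the limit.} Let $K\subset\hO$ be compact and $0<\tau<T$. Choose $r$ so small that $\tau_1(r)\ge T$ and $K\cap\ov{B_r(a_1)}=\emptyset$. By Lemma \ref{lower} and \eqref{upper}, for large $k$ the functions $u_k$ lie between two fixed positive constants on $K\times[\tau,T]$. By (F2), a subsequence converges in $C^\infty_{loc}(\hO\times(0,\infty))$ to a positive solution $u$ of \eqref{fde}. If $\Omega$ is bounded, each $u_k$ satisfies \eqref{weak} with $f_k$ in place of $f$. Since \eqref{upper} holds up to $\partial\Omega$, bounded convergence gives \eqref{weak} for $u$.

\smallskip
\textbf{Step 3: the initial value.} Let $0\le\eta\in C_c^\infty(\hO)$. We use \eqref{kato}, the inequality $u_k^m\le1+u_k$ and the second bound in \eqref{upper}. For large $j,k$ and $0<t\le1$ they give
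\[
\int|u_k-u_j|(x,t)\,\eta\,dx\le\int|u_{0,k}-u_{0,j}|\,\eta\,dx+C_\eta t.
\]
Let $k\to\infty$ and then $t\to0$. Since $u_j$ is continuous up to $t=0$,
\[
\limsup_{t\to0}\int|u(x,t)-u_0|\,\eta\,dx\le2\int|u_0-u_{0,j}|\,\eta\,dx.
\]
The right side tends to $0$ as $j\to\infty$. So $u$ has initial value $u_0$.

\smallskip
\textbf{Step 4: the blow-up rate.} Given $T$ and $\delta_2$, choose $r_0<\delta_2/2$ with $\tau_i(r_0)\ge T$ for all $i$. For $0<|x-a_i|\le r_0$, \eqref{rate} is \eqref{sphere} with $v=u$ and $r=|x-a_i|$. On the annulus $r_0\le|x-a_i|\le\delta_2$ we only need a positive lower bound. Lemma \ref{stay}, with radius $\frac12\min(r_0,\delta_1-\delta_2)$ and $A=\lambda_i\delta_1^{-\gamma_i}$, gives one on some time interval $(0,\tau]$. On $[\tau,T]$ one exists because $u$ is continuous and positive. This proves \eqref{rate}, and so $u$ solves \eqref{P}.

\smallskip
\textbf{Step 5: the inequality \eqref{AB}.} If $f$ is non-increasing for $t>T_0$, then $f_k$ is non-increasing for $t\ge t_k=T_0+3\eps_k$. The function $z=(1-m)(t-t_k)\partial_tu_k-u_k$ solves the linear equation $z_t=\Delta(mu_k^{m-1}z)$, whose coefficients are smooth up to the boundary. It is negative on the parabolic boundary of $\Omega_k\times(t_k,\infty)$. By the maximum principle $z\le0$, and letting $k\to\infty$ gives \eqref{AB}.
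\end{proof}

\begin{remar}
The exponent $p_c$ cannot be lowered. Given $1\le p<p_c$, choose $\frac{2}{1-m}<\gamma<\frac np$ and add $|x-x_0|^{-\gamma}\in L^p_{loc}$ to $u_0$, where $x_0\in\hO$. If a solution existed, Lemma \ref{stay} with $A=r^{-\gamma}$ and $r\to0$ would give $u(x_0,t)=\infty$.
\end{remar}

\section{Large time behaviour of solutions}

For $0<b<n-2$ let
\[
\Gamma_b(x)=1+\sum_{i=1}^{i_0}|x-a_i|^{-b},\qquad\text{so that}\quad
\Delta\Gamma_b=-b(n-2-b)\sum_{i=1}^{i_0}|x-a_i|^{-b-2}<0.
\]
Because this inequality is strict, the right side in Lemma \ref{comp} limits the time that $u^m$ can spend outside the range between $\phi-\eps\Gamma_b$ and $\phi+\eps\Gamma_b$.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
In both cases $u_k\ge\mu\ge\mu_0$. In case (b) the integrability assumption forces $\mu=\mu_0$, so $f_k=\mu_0+\eps_k$.

\smallskip
\textbf{Step 1: a bound uniform in time.} Let $b_0=m\max_i\gamma_i'<n-2$ and $\psi=M\Gamma_{b_0}^{1/m}$, so that $\Delta\psi^m<0$. For large $M$, the function $(u_0-\psi)_+$ vanishes outside a fixed compact subset of $\ov\Omega\setminus\cA$. This follows from \eqref{up} and, in case (b), from the boundedness of $u_0$ at infinity. On that compact set it is at most $(u_0-M)_+$. So its $L^{p_c}$ norm tends to $0$ as $M\to\infty$.

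By \eqref{approx}, we can therefore fix $M>\|f\|_\infty+1$ so that Lemma \ref{smooth} applies to $u_k$ on $\Omega_k\setminus\cA$, with $\tau=1$, for all large $k$. It gives $u_k(\cdot,1)\le e\psi$. Lemma \ref{comp} with the stationary supersolution $W=e\psi$ then gives
\begin{equation}\label{unif}
\mu_0\le u_k\le eM\,\Gamma_{b_0}^{1/m}\quad\text{in }(\Omega_k\setminus\cA)\times[1,\infty).
\end{equation}
By (F2), every derivative of $u$ is bounded on $K\times[2,\infty)$ for each compact $K\subset\hO$.

\smallskip
\textbf{Step 2: an integral estimate.} Fix $b\in(b_0,n-2)$ and $\eps>0$. Put $\Gamma=\Gamma_b$ and $S_\pm=(\phi\pm\eps\Gamma)_+^{1/m}$. Choose $T$ such that $|f_k^m-\phi|\le\eps/2$ on $\partial\Omega_k\times[T,\infty)$ for all large $k$. We take $T\ge1$ in case (a) and $T=0$ in case (b). We claim that
\begin{equation}\label{start}
\int_{\Omega_k}\big[(u_k-S_+)_++(S_--u_k)_+\big](x,T)\,dx\le C_\eps
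\end{equation}
for all large $k$. In case (a) the integrand is bounded independently of $k$, by \eqref{unif} and $b>b_0$. In case (b) the second term vanishes. For the first, note that $S_+\ge u_0$ near $\cA$ and $S_+\ge(\mu_0^m+\eps)^{1/m}>\mu_0$ everywhere. Hence $(u_0-S_+)_+\in L^1(\R^n)$, and \eqref{approx} gives \eqref{start}.

We have $\cL S_\pm=\pm\eps|\Delta\Gamma|$ wherever $S_\pm>0$. Apply Lemma \ref{comp}, starting at time $T$, to $(V,W)=(u_k,S_+)$ on $\Omega_k\setminus\cA$. Apply it also to $(V,W)=(S_-,u_k)$ on the subset where $S_->0$. The ordering near the boundary holds by the choice of $T$ and because $u_k$ is bounded and positive. Adding the two inequalities and using \eqref{start}, we get
\[
\eps\iint_{\{t>T,\ |u_k^m-\phi|>\eps\Gamma\}}|\Delta\Gamma|\,dx\,dt\le C_\eps.
\]
By Fatou's lemma,
\begin{equation}\label{finite}
\iint_{\{t>T,\ |u^m-\phi|>\eps\Gamma\}}|\Delta\Gamma|\,dx\,dt<\infty.
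\end{equation}

\smallskip
\textbf{Step 3: convergence.} Let $K\subset\hO$ be compact. Suppose that $|u^m-\phi|\ge2\eps\Gamma$ at points $(x_j,t_j)$ with $x_j\in K$ and $t_j\to\infty$. By the derivative bounds of Step 1, $|u^m-\phi|>\eps\Gamma$ on space-time balls of a fixed radius about these points. This contradicts \eqref{finite}. Since $\eps$ is arbitrary, $u(\cdot,t)\to\phi^{1/m}$ locally uniformly in $\hO$. By the derivative bounds and the Arzel\`a--Ascoli theorem, the convergence holds in $C^2(K)$.

Finally, suppose that $f\in C^3(\partial\Omega\times(T_1,\infty))$ in case (a). Then the $f_k$ are bounded in $C^3(\partial\Omega\times(T_1+1,\infty))$ for large $k$. Let $K\subset\ov\Omega\setminus\cA$ be compact. By \eqref{unif} and (F2), the functions $u_k(\cdot,t)$, and hence $u(\cdot,t)$, are bounded in $C^{2,\alpha}$ on a neighbourhood of $K$ in $\ov\Omega$, uniformly for $t\ge T_1+2$. The limit has already been identified in the interior, so the Arzel\`a--Ascoli theorem gives convergence in $C^2(K)$.
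\end{proof}

\begin{remar}\label{same}
When $\mu>0$, our construction can be made to produce the solution of \cite{HK}, so Theorem \ref{T3} applies to that solution too. Their solution is $\lim_kv_k$, where $v_k\ge\mu$ is the bounded solution in $\Omega$ with initial value $\min(u_0,k)$ and, for bounded $\Omega$, lateral value $f$. This $v_k$ is unique (\cite{DaK} for bounded $\Omega$, \cite{HP} for $\R^n$).

Fix $k$ and let $\eps_k\to0$, and also $R_k\to\infty$ if $\Omega=\R^n$. Then $u_k$ stays between two positive constants, and Steps 2 and 3 of the existence proof show that it tends to $v_k$ locally uniformly. We may therefore choose $\eps_k$ and $R_k$ so that $u_k-v_k\to0$ locally uniformly as $k\to\infty$.
\end{remar}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We may assume $a_1=0$. Fix $b$ with $n-2<b<m\gamma_1$. Then $m<\frac{n-2}{n}<\frac{b}{b+2}$, so $b+2<b/m$. For large $t$ define $r=r(t)$ by $\tau_1(r)=t$. Then $r(t)\to0$ as $t\to\infty$. On $U=\{r<|x|<\delta_1\}$ the function $h=r^b(|x|^{-b}-\delta_1^{-b})$ satisfies $0<h\le(r/|x|)^b\le1$ and
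\[
\Delta h=\kappa\,(r/|x|)^{b+2}\ge\kappa h^{1/m},\qquad\kappa=b(b-n+2)r^{-2}.
\]
By \eqref{sphere}, Lemma \ref{spread} applies with $t_0=0$, $\tau=t$ and $A=A_1(r)$. Since $\kappa\tau$ is a fixed multiple of $A_1(r)^{1-m}$, it gives
\[
u^m(x,t)\ge c\,r(t)^{b-m\gamma_1}\big(|x|^{-b}-\delta_1^{-b}\big)\quad\forall\,r(t)<|x|<\delta_1,
\]
with $c>0$ independent of $t$. As $b<m\gamma_1$, it follows that $u(\cdot,t)\to\infty$ uniformly on each sphere $|x|=\rho$ with $0<\rho<\delta_1$. Given a compact set $K\subset\hO$, choose $\rho<\delta_1/2$ with $K\cap\ov{B_\rho}=\emptyset$. Then \eqref{everywhere}, with $\rho$ in place of $r$, shows that $\min_Ku(\cdot,t)\to\infty$.
\end{proof}

\end{document}
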